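\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath, amsfonts, amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[breaklinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\zz}{\mathbb{Z}}
\newcommand{\ee}{\mathbb{E}}
\newcommand{\cp}{\mathcal{P}}
\newcommand{\mx}{\mathcal{X}}
\newcommand{\mt}{\mathcal{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\avg}[1]{\langle #1 \rangle}

\numberwithin{equation}{section}

\begin{document}
\title[A short proof of the $1/N$ expansion]{A short proof of the $1/N$ expansion in strongly coupled $SU(N)$ lattice gauge theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Jafarov's theorem that Wilson loop expectations in $SU(N)$ lattice gauge theory at strong coupling have a $1/N$ expansion whose coefficients are absolutely convergent sums over string trajectories. One weighted estimate controls both the coefficients and the remainder. It also gives a range of couplings that does not depend on the order of the expansion. Beyond leading order, in dimensions three and higher, the original statement needs a condition on the growth of the volume. We prove that logarithmic growth is enough, and that the statement is false without any condition.
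\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

Wilson's lattice gauge theories \cite{wilson74} attach a random element of a compact group to every edge of a lattice. Their basic observables, the Wilson loop variables, are traces of products of these elements around closed paths. For groups of $N\times N$ matrices, 't~Hooft \cite{thooft74} proposed that expectations should be expanded in powers of $1/N$, with the successive terms described by surfaces of increasing genus.

At strong coupling this picture is a theorem. Chatterjee \cite{chatterjee19} wrote the large $N$ limit of the $SO(N)$ theory as a sum over trajectories of lattice strings. Chatterjee and Jafarov \cite{cj16} found the higher terms, and Jafarov \cite{jafarov16} treated $SU(N)$. The proof in \cite{jafarov16} starts from the master loop equation and then has four stages. The coefficients are constructed as subsequential limits, characterized by a uniqueness theorem, expanded in power series, and finally matched with the trajectory sums. The last two stages rest on four separate triple inductions.

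The purpose of this paper is to replace these stages by one estimate. We show that the total absolute weight of \emph{all} trajectories of a given genus is finite, whether or not they end at the null string. This follows from two one-step inequalities for an explicit function of the lengths of the loops. The expansion is then obtained by substituting the master loop equation into itself. Trajectories that end at the null string give the coefficients, and the others give the remainder. The only a priori information needed about Wilson loop variables is that a normalized trace has modulus at most one.

One correction to the statement is necessary. In \cite{jafarov16} the finite regions may grow to $\zz^d$ arbitrarily slowly as $N\to\infty$. We prove the theorem in this generality when $d=2$, and at leading order in every dimension. In the remaining cases we show that it is false, because boundary effects can exceed $1/N$, and we prove it for regions that grow at least logarithmically. We also prove a version with finite-volume coefficients, which holds in every finite region.

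Sections \ref{string} and \ref{gauge} contain the definitions, and Section \ref{main} states the results and relates them to earlier work. The proof of the main theorem occupies Sections \ref{prelim}--\ref{duality}. The counterexample, which that proof does not use, is in Section \ref{counter}.

\section{Strings on the lattice}\label{string}

We describe the string theory of \cite{jafarov16} in a condensed notation. Fix $d\ge2$. Edges are directed nearest-neighbor edges of $\zz^d$, the reversal of $e$ is $e^{-1}$, and $E^+$ is the set of edges that point in a positive coordinate direction. A \emph{loop} is a closed path, taken up to cyclic rotation, in which no edge is cyclically followed by its reversal. Erasing such backtracks from a closed path $\gamma$ gives a loop $[\gamma]$, possibly the null loop. A non-null loop $l$ has length $|l|\ge4$. A \emph{plaquette} is a loop of length four, so each unit square carries two plaquettes $p$ and $p^{-1}$. For every edge $e$, exactly $4(d-1)$ plaquettes contain $e$ or $e^{-1}$.

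A \emph{loop sequence} is a finite list $s=(l_1,\ldots,l_n)$ of loops, from which null loops are always discarded. The empty list is written $\emptyset$, and $(s,p)$ is $s$ with $p$ adjoined. Nothing below depends on the order of the list. The length of $s$ is $|s|=|l_1|+\cdots+|l_n|$. The $|s|$ positions along the loops are called \emph{locations}, and $e_x$ is the edge at location $x$. Put
\[
\sigma_{xy}=\begin{cases}1&\text{if } e_y=e_x,\\ -1&\text{if } e_y=e_x^{-1},\\ 0&\text{otherwise,}\end{cases}
\qquad\qquad
\ell(s)=\sum_{x,y}\sigma_{xy}\,.
\]
Thus $\ell(s)=\sum_{e\in E^+}t(e)^2$, where $t(e)$ is the number of occurrences of $e$ in $s$ minus the number of occurrences of $e^{-1}$. In particular $0\le\ell(s)\le|s|^2$.

Let $x\ne y$ be locations with $\sigma_{xy}\neq0$, and let $e=e_x$. We define $s_{xy}$ by reconnecting $s$ at $x$ and $y$ according to the following rules. Here $a$ and $b$ are paths, and $x$ and $y$ are the first and second displayed occurrences of $e^{\pm1}$:
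\begin{equation}\label{rules}
\begin{aligned}
eaeb&\longmapsto([ea],[eb])\,, &\qquad eae^{-1}b&\longmapsto([a],[b])\,,\\
(ea,eb)&\longmapsto[eaeb]\,, &\qquad (ea,e^{-1}b)&\longmapsto[ab]\,.
\end{aligned}
\end{equation}
The other loops of $s$ are unchanged. Given a real number $\beta$, the \emph{operations} on a non-null $s$ and their weights are as follows.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{llll}
operation & label & outcome & weight\\ \hline
splitting & $(x,y)$, $x\neq y$ in the same loop & $s_{xy}$ & $-\sigma_{xy}/|s|$\\
deformation & $(x,p)$ & $(s,p)_{xy}$ & $-\beta\sigma_{xy}/(2|s|)$\\
expansion & $(x,p)$ & $(s,p)$ & $\beta\sigma_{xy}/(2|s|)$\\
merger & $(x,y)$ in different loops & $s_{xy}$ & $-\sigma_{xy}/|s|$\\
inaction & none & $s$ & $\ell(s)/|s|$
\end{tabular}
\end{center}
The pairs $(x,y)$ are ordered and must satisfy $\sigma_{xy}\ne0$. In a label $(x,p)$, the plaquette $p$ must contain $e_x$ or $e_x^{-1}$, and $y$ denotes that location of $p$. Operations with different labels are counted separately, even if their outcomes agree. No operation applies to $\emptyset$.

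These are the operations, weights and multiplicities in the $SU(N)$ loop equation of \cite[Theorems 4.2 and 8.1]{jafarov16}. Section 2 of that paper also defines mergers that reverse one of the two loops. They serve to describe deformations by positively oriented plaquettes, and they do not occur in the merger term of the equation.

A \emph{trajectory} from $s$ is a finite, possibly empty, chain of operations starting at $s$. Its weight $w_\beta(X)$ is the product of the weights of its operations. Its \emph{genus} is the total number of its mergers and inactions. It is \emph{vanishing} if it ends at $\emptyset$. We write $\mt_k(s)$ for the set of all trajectories of genus $k$ from $s$, and $\mx_k(s)$ for the subset of vanishing ones.

\section{The lattice gauge theory}\label{gauge}

Let $N\ge2$ and let $\Lambda\subseteq\zz^d$ be finite. An edge, loop or loop sequence lies in $\Lambda$ if all its vertices do. Let $E_\Lambda^+$ be the set of edges of $E^+$ in $\Lambda$, let $\cp_\Lambda$ be the set of plaquettes in $\Lambda$, and let $\cp^+_\Lambda$ contain one plaquette from each pair $\{p,p^{-1}\}$ in $\cp_\Lambda$.

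A configuration assigns a matrix $Q_e\in SU(N)$ to each $e\in E^+_\Lambda$. Set $Q_{e^{-1}}=Q_e^{-1}$, and let $Q_\gamma$ be the ordered product along a path $\gamma$. The Wilson loop variable of a loop $l$ is $W_l=\Tr Q_l$. We write $\avg{\cdot}$ for expectation under the probability measure whose density with respect to product Haar measure is proportional to $\exp H$, where
\[
H=N\beta\sum_{p\in\cp_\Lambda^+}\re W_p=\frac{N\beta}{2}\sum_{p\in\cp_\Lambda}W_p\,.
\]
For $s=(l_1,\ldots,l_n)$ in $\Lambda$, let
\[
\Phi_s=\frac{W_{l_1}\cdots W_{l_n}}{N^n}\,,\qquad \phi_{N,\Lambda,\beta}(s)=\avg{\Phi_s}\,.
\]
Then $|\Phi_s|\le1$ and $\Phi_\emptyset=1$. Erasing backtracks or discarding null loops does not change $\Phi_s$.

\section{Results}\label{main}

Throughout the paper,
\[
\beta_*=\frac{1}{2^{26}d}\,,\qquad \beta_0(d,k)=2^{-8k-1}\beta_*\,.
\]
The main result is \cite[Theorem 4.1]{jafarov16}, with the correction announced above.

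\begin{thm}\label{maintheorem}
Let $k\ge0$ and $|\beta|\le\beta_0(d,k)$, and let $s$ be a loop sequence.
\begin{itemize}
\item[(i)] The sum
\[
f_{2k}(s):=\sum_{X\in\mx_k(s)}w_\beta(X)
\]
converges absolutely.
\item[(ii)] Let $\Lambda_1\subseteq\Lambda_2\subseteq\cdots$ be finite sets with union $\zz^d$. If $d\ge3$ and $k\ge1$, assume also that $\Lambda_N\supseteq[-\log N,\log N]^d\cap\zz^d$ for all large $N$. Then
\begin{equation}\label{maineq}
\lim_{N\to\infty}N^{2k}\biggl(\phi_{N,\Lambda_N,\beta}(s)-\sum_{j=0}^k\frac{f_{2j}(s)}{N^{2j}}\biggr)=0\,.
\end{equation}
\item[(iii)] $|f_{2k}(s)|\le(2^{2k+4})^{|s|}$. In particular, $|f_{2k}(s)|\le(2^{3k+12}d)^{|s|}$.
\end{itemize}
\end{thm}

Part (ii) comes from a non-asymptotic statement, in which the region is arbitrary and the range of $\beta$ is the same for all $k$. For $s$ in $\Lambda$, let $f^\Lambda_{2k}(s)$ be the sum of $w_\beta(X)$ over those $X\in\mx_k(s)$ whose deformations and expansions use only plaquettes in $\Lambda$. Let $r(s,\Lambda)$ be the $\ell^\infty$ distance from the vertices of $s$ to $\zz^d\setminus\Lambda$.

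\begin{thm}\label{finitethm}
For every $k\ge0$ and non-null $s$ there is a constant $C=C(d,k,s)$ with the following property. If $|\beta|\le\beta_*$, $N\ge2$ and $\Lambda$ is a finite set in which $s$ lies, then the sums $f_{2k}(s)$ and $f_{2k}^\Lambda(s)$ converge absolutely, and
\begin{align}
\biggl|\phi_{N,\Lambda,\beta}(s)-\sum_{j=0}^k\frac{f^\Lambda_{2j}(s)}{N^{2j}}\biggr|&\le\frac{C}{N^{2k+2}}\,,\label{remainder}\\
|f_{2k}(s)-f^\Lambda_{2k}(s)|&\le C\,(|\beta|/\beta_*)^{r(s,\Lambda)}\,.\label{local}
\end{align}
\end{thm}

The next result shows that the extra assumption in Theorem \ref{maintheorem}(ii) cannot simply be dropped, however small $\beta_0(d,k)$ is chosen.

\begin{prop}\label{counterprop}
Let $d\ge3$. There is a plaquette $p$ such that, for all but countably many $\beta\in(-\beta_*,\beta_*)$, some sequence of boxes $\Lambda_1\subseteq\Lambda_2\subseteq\cdots$ with union $\zz^d$ satisfies
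\[
\limsup_{N\to\infty}N\,|\phi_{N,\Lambda_N,\beta}(p)-f_0(p)|=\infty\,.
\]
For this sequence, \eqref{maineq} fails at $s=p$ for every $k\ge1$.
\end{prop}

The gap in \cite{jafarov16} is in the proof of Lemma 10.2 there. That proof takes a maximum over all loop sequences of given lengths, but the loop equation it uses is available only away from the boundary of $\Lambda_N$.

Several ingredients of our proof are known. The master loop equation goes back to Makeenko and Migdal \cite{mm79}, and was proved at finite $N$ in \cite{chatterjee19,jafarov16}. Shorter derivations were found by Shen, Smith and Zhu \cite{ssz22} and by Abdelghani and Nissim \cite{an23}. Section \ref{loopsec} is a version of their computation, included for completeness. Treating the equation as a linear fixed point problem originates in \cite{chatterjee19}, and this view is made explicit by Borga, Cao and Shogren-Knaak \cite{bcsk24} and by Cao, Nissim and Sheffield \cite{cns25}. Our weight function plays the part of the products of Catalan numbers in \cite{chatterjee19,cj16,jafarov16}, an idea related to the estimates of Collins, Guionnet and Maurel-Segala \cite{cgm09}. We use instead the sequence $K^n/n^2$, a classical device from the method of majorants. Families of exponentially weighted norms appear in the $1/N$ expansion for unitary matrix models of Guionnet and Novak \cite{gn15}.

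Other approaches to the leading order are given in \cite{szz22,bcsk24}. For $U(N)$ with the heat-kernel action, Lemoine \cite{lemoine26} obtains an expansion of the same form as Theorem \ref{finitethm}, from a trajectory expansion on a larger state space together with representation theory. The contribution of the present proof is Proposition \ref{allprop}, the bound on all trajectories, and its use to produce the coefficients and the remainder in a single step.

\section{Preliminary lemmas}\label{prelim}

For a function $h$ on loop sequences, let $Ah(s)$ be the sum of
\[
(\text{weight})\times h(\text{outcome})
\]
over the splittings, deformations and expansions of $s$. Let $Bh(s)$ be the same sum over the mergers and the inaction. These sums are finite, and they are zero when $s=\emptyset$. Define $\bar A$ and $\bar B$ in the same way, with every weight replaced by its absolute value.

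For $K\ge16$, put
\[
v(0)=1\,,\qquad v(n)=\frac{K^n}{16n^2}\quad(n\ge1)\,,\qquad V_K(l_1,\ldots,l_n)=\prod_{i=1}^nv(|l_i|)\,.
\]
The sequence $v$ is nondecreasing, because $v(1)\ge1$ and $v(n+1)/v(n)\ge K/4$ for $n\ge1$. Hence $V_K\ge1$. It also follows that erasing backtracks, even down to a null loop, can only decrease $V_K$.

\begin{lmm}\label{Almm}
If $K\ge16$ and $64d|\beta|K^4\le1$, then $\bar AV_K\le\frac12V_K$.
\end{lmm}

\begin{proof}
Let $s\ne\emptyset$. Fix a location $x$, in a loop of length $n$. A splitting $(x,y)$ in which $y$ comes $j$ steps after $x$ produces loops of lengths at most $j$ and $n-j$. So the sum of $V_K(s_{xy})/V_K(s)$ over these splittings is at most
\[
\sum_{j=1}^{n-1}\frac{v(j)v(n-j)}{v(n)}=\frac1{16}\sum_{j=1}^{n-1}\Bigl(\frac1j+\frac1{n-j}\Bigr)^2\le\frac14\sum_{j=1}^\infty\frac1{j^2}<\frac7{16}\,.
\]
There are $8(d-1)$ deformations and expansions at $x$. Each multiplies $V_K$ by at most $K^4$, since $v(n+4)\le K^4v(n)$ and $v(4)\le K^4$. Inserting the weights and summing over the $|s|$ choices of $x$, we obtain
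\[
\frac{\bar AV_K(s)}{V_K(s)}\le\frac7{16}+4(d-1)|\beta|K^4\le\frac12\,.\qedhere
\]
\end{proof}

\begin{lmm}\label{Blmm}
If $K\ge16$, then $\bar BV_K(s)\le|s|^3V_K(s)$ for all $s$.
\end{lmm}

\begin{proof}
Let $s\ne\emptyset$. Merging loops of lengths $m$ and $n$ multiplies $V_K$ by at most
\[
\frac{v(m+n)}{v(m)v(n)}=\frac{(4mn)^2}{(m+n)^2}\le(m+n)^2\le|s|^2\,.
\]
There are at most $|s|(|s|-1)$ mergers, each of absolute weight $1/|s|$. The inaction has weight at most $|s|$. It remains to note that $(|s|-1)|s|^2+|s|\le|s|^3$.
\end{proof}

\section{The master loop equation}\label{loopsec}

Let $A_\Lambda$ be defined like $A$, but using only plaquettes in $\Lambda$. Both $A_\Lambda$ and $B$ act on functions of the loop sequences in $\Lambda$. Let $\one_\emptyset$ be the indicator function of the null sequence.

\begin{thm}\label{loopthm}
For all $N\ge2$, $\beta$ and $\Lambda$, the function $\phi=\phi_{N,\Lambda,\beta}$ satisfies
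\begin{equation}\label{loopeq}
\phi=\one_\emptyset+A_\Lambda\phi+N^{-2}B\phi\,.
\end{equation}
\end{thm}

\begin{proof}
At $\emptyset$ both sides equal $1$, so let $s\ne\emptyset$. Let $(\tau_\alpha)$ be a basis of the traceless anti-Hermitian matrices that is orthonormal for $\Tr(X^*Y)$. Together with $iI/\sqrt N$, it is an orthonormal basis of all complex $N\times N$ matrices. Therefore
\[
\sum_\alpha(\tau_\alpha)_{ij}(\tau_\alpha)_{kl}=\frac1N\delta_{ij}\delta_{kl}-\delta_{il}\delta_{jk}\,.
\]
With $\tr=N^{-1}\Tr$, this gives $\sum_\alpha\tau_\alpha^2=(N^{-1}-N)I$ and
\begin{align}
\sum_\alpha\tr(\tau_\alpha X\tau_\alpha Y)&=N^{-1}\tr(XY)-N\tr X\tr Y\,,\label{one}\\
\sum_\alpha\tr(\tau_\alpha X)\tr(\tau_\alpha Y)&=N^{-1}\tr X\tr Y-N^{-1}\tr(XY)\,.\label{two}
\end{align}

For $e\in E_\Lambda^+$, let $\partial_{e,\alpha}$ be the derivative at $t=0$ along $Q_e\mapsto\exp(t\tau_\alpha)Q_e$. By invariance of Haar measure, $\partial_{e,\alpha}(\exp(H)\,\partial_{e,\alpha}\Phi_s)$ has integral zero. Hence
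\begin{equation}\label{ibp}
\sum_{e,\alpha}\avg{\partial_{e,\alpha}^2\Phi_s+\partial_{e,\alpha}\Phi_s\,\partial_{e,\alpha}H}=0\,.
\end{equation}

Each derivative acts on one location at a time, replacing $Q_e$ by $\tau_\alpha Q_e$ or $Q_e^{-1}$ by $-Q_e^{-1}\tau_\alpha$. So $\sum_{e,\alpha}\partial_{e,\alpha}^2\Phi_s$ is a sum over ordered pairs of locations $(x,y)$ with $\sigma_{xy}\ne0$. The pair $(x,y)$ contributes
\begin{equation}\label{pairs}
\begin{cases}
(N^{-1}-N)\Phi_s&\text{if } x=y,\\
\sigma_{xy}(N^{-1}\Phi_s-N\Phi_{s_{xy}})&\text{if $x\ne y$ are in the same loop,}\\
\sigma_{xy}(N^{-1}\Phi_s-N^{-1}\Phi_{s_{xy}})&\text{if $x,y$ are in different loops.}
\end{cases}
\end{equation}
Indeed, suppose $e_x=e\in E^+$. In the four cases of \eqref{rules}, apply \eqref{one} or \eqref{two} with $(X,Y)$ equal to $(Q_{ea},Q_{eb})$, $(Q_{eae^{-1}},Q_b)$, $(Q_{ea},Q_{eb})$ and $(Q_{ea},Q_{be^{-1}})$, respectively. Now suppose $e_x=e\notin E^+$. If $\sigma_{xy}=1$, use $(Q_{ae},Q_{be})$. If $\sigma_{xy}=-1$, exchange the roles of $x$ and $y$.

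Next, $H=\frac12N^2\beta\sum_{p\in\cp_\Lambda}\Phi_p$. The last case of \eqref{pairs}, applied to $(s,p)$, gives
\[
\sum_{e,\alpha}\partial_{e,\alpha}\Phi_s\,\partial_{e,\alpha}H=\frac{N\beta}2\sum_{(x,p)}\sigma_{xy}\bigl(\Phi_{(s,p)}-\Phi_{(s,p)_{xy}}\bigr)\,,
\]
where $(x,p)$ runs over the labels with $p\in\cp_\Lambda$. The terms $N^{-1}\sigma_{xy}\Phi_s$ in \eqref{pairs}, including those with $x=y$, add up to $N^{-1}\ell(s)\Phi_s$. Dividing \eqref{ibp} by $N$, we therefore get
\begin{align*}
|s|\phi(s)={}&-\sum_{\text{splittings}}\sigma_{xy}\phi(s_{xy})+\frac\beta2\sum_{(x,p)}\sigma_{xy}\bigl(\phi(s,p)-\phi((s,p)_{xy})\bigr)\\
&+\frac1{N^2}\biggl(\ell(s)\phi(s)-\sum_{\text{mergers}}\sigma_{xy}\phi(s_{xy})\biggr)\,.
\end{align*}
Division by $|s|$ gives \eqref{loopeq}.
\end{proof}

\section{Summing over all trajectories}\label{absconv}

Let $\bar G=\sum_{n\ge0}\bar A^n$, acting on functions with values in $[0,\infty]$. Cutting a trajectory at its mergers and inactions shows that
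\[
M_k(s):=\sum_{X\in\mt_k(s)}|w_\beta(X)|=\bigl((\bar G\bar B)^k\bar G\one\bigr)(s)\,,
\]
where $\one$ is the constant function $1$.

\begin{prop}\label{allprop}
Let $k\ge0$. If $|\beta|\le\beta_*$, then $M_k(s)<\infty$ for all $s$. If $|\beta|\le\beta_0(d,k)$, then $M_k(s)\le(2^{2k+4})^{|s|}$ for all $s$.
\end{prop}

\begin{proof}
Take $\rho>1$, put $K=16\rho^k$ and $c=2\max_{n\ge4}n^3\rho^{-n}$, and suppose that $64d|\beta|K^4\le1$. For $16\le L\le K$, Lemmas \ref{Almm} and \ref{Blmm} give
\[
\bar GV_L\le2V_L\,,\qquad \bar BV_L(s)\le|s|^3\rho^{-|s|}V_{\rho L}(s)\le\frac c2V_{\rho L}(s)\,.
\]
Hence $\bar G\bar BV_L\le cV_{\rho L}$ whenever $\rho L\le K$. Starting from $\bar G\one\le\bar GV_{16}\le2V_{16}$ and applying this $k$ times, we get
\[
M_k\le2c^kV_K\,.
\]

For the first claim take $\rho=2^{1/(k+1)}$. Then $K\le32$, so the condition on $\beta$ holds when $|\beta|\le\beta_*$. For the second take $\rho=4$. Then $c=1/2$ and $K=2^{2k+4}$, and the condition holds when $|\beta|\le\beta_0(d,k)$. Finally, $2V_K(s)\le K^{|s|}$ for $s\neq\emptyset$, and $M_k(\emptyset)\le1$.
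\end{proof}

Since $\mx_k(s)\subseteq\mt_k(s)$, this proves parts (i) and (iii) of Theorem \ref{maintheorem}.

\section{Proof of the expansion}\label{duality}

\begin{proof}[Proof of Theorem \ref{finitethm}]
Let $M_j^*$ be the value of $M_j$ at $\beta=\beta_*$. It is finite by Proposition \ref{allprop}, and $M_j\le M_j^*$ for $|\beta|\le\beta_*$. This gives the absolute convergence.

Let $G=\sum_{n\ge0}A_\Lambda^n$. If $|h|\le1$, then $(GB)^jGh(s)$ and $(GB)^jh(s)$ are sums of $w_\beta(X)\,h(\text{end of }X)$ over subsets of $\mt_j(s)$. So they converge absolutely and are bounded by $M_j^*(s)$, which justifies the rearrangements below. In particular,
\[
f_{2j}^\Lambda=(GB)^jG\one_\emptyset\,.
\]

Let $\phi=\phi_{N,\Lambda,\beta}$. Iterating \eqref{loopeq} in the term $A_\Lambda\phi$ gives
\[
\phi=\sum_{n=0}^{m-1}A_\Lambda^n(\one_\emptyset+N^{-2}B\phi)+A_\Lambda^m\phi\,.
\]
Since $|\phi|\le1\le V_{16}$, Lemma \ref{Almm} shows that $|A_\Lambda^m\phi|\le2^{-m}V_{16}$. Letting $m\to\infty$, we obtain $\phi=G\one_\emptyset+N^{-2}GB\phi$. Substituting this identity into itself $k$ times yields
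\[
\phi=\sum_{j=0}^k\frac{f_{2j}^\Lambda}{N^{2j}}+\frac{(GB)^{k+1}\phi}{N^{2k+2}}\,.
\]
The last numerator is bounded by $M^*_{k+1}$, and \eqref{remainder} follows.

Only deformations and expansions introduce new vertices, and each of them uses a plaquette that shares an edge with the current loop sequence. So the plaquette of the $i$th such operation is within $\ell^\infty$ distance $i$ of $s$. A trajectory that uses a plaquette not in $\Lambda$ therefore has at least $r=r(s,\Lambda)$ such operations, and
\[
|w_\beta(X)|\le(|\beta|/\beta_*)^r\,|w_{\beta_*}(X)|\,.
\]
Summing over these trajectories gives \eqref{local} with the constant $M_k^*(s)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{maintheorem}\textup{(ii)}]
The case $s=\emptyset$ is trivial. Otherwise let $r_N=r(s,\Lambda_N)$, which tends to infinity. By Theorem \ref{finitethm}, the expression under the limit in \eqref{maineq} is
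\[
O\bigl(N^{-2}+N^{2k}2^{-(8k+1)r_N}\bigr)\,.
\]
This tends to zero if $k=0$. It also tends to zero under the growth assumption, since then $r_N\ge\log N-O(1)$ and $2^{-8k\log N}\le N^{-2k}$.

It remains to treat $d=2$. Let $\Gamma$ be a box in which $s$ lies. We claim that $\phi_{N,\Lambda,\beta}(s)=\phi_{N,\Gamma,\beta}(s)$ for all $\Lambda\supseteq\Gamma$. Suppose the action $H$ involves a square that is not in $\Gamma$. By symmetry we may assume that it extends to the right of $\Gamma$. Take a rightmost square $q$ of the action. Its right edge is not in $\Gamma$ and lies on no other square of the action. Integrating over the matrix on this edge turns $\exp(N\beta\re W_q)$ into a constant, which cancels against the same constant in the normalization. Removing squares one at a time in this way proves the claim. So for large $N$ we may replace $\Lambda_N$ by $[-N,N]^2\cap\zz^2$, which satisfies the growth assumption.
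\end{proof}

\section{Proof of Proposition \ref{counterprop}}\label{counter}

Write points of $\zz^d$ as $z=(z_1,\ldots,z_d)$, and let $p$ go around the square $\{0\}\times[0,1]^2\times\{0\}^{d-3}$. For $m\ge2$ let
\[
\Gamma_m=[-m,m]^d\cap\zz^d\,,\qquad\Gamma_m'=\{z\in\Gamma_m: z_1<m\}\,.
\]
By Proposition \ref{allprop}, $f_0^\Lambda(s)$ is a power series in $\beta$ that converges for $|\beta|\le\beta_*$. We will show that
\begin{equation}\label{tube}
f_0^{\Gamma_m}(p)-f_0^{\Gamma_m'}(p)=(\beta/2)^{4m+1}+O(\beta^{4m+2})\qquad\text{as }\beta\to0\,.
\end{equation}
The leading term comes from a thin tube joining $p$ to the boundary, as in the usual strong coupling expansion.

\medskip
\noindent\emph{Step 1: Taylor coefficients converge.} Fix $\Lambda$. Let $a_{n,N}(s)$ and $a_n(s)$ be the coefficients of $\beta^n$ in the Taylor series at $0$ of $\phi_{N,\Lambda,\beta}(s)$ and $f_0^\Lambda(s)$. Write $A_\Lambda=S+\beta D$, where $S$ is the splitting part. By \eqref{loopeq} and the identity $f_0^\Lambda=\one_\emptyset+A_\Lambda f_0^\Lambda$,
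\[
(I-S-N^{-2}B)a_{n,N}=Da_{n-1,N}\,,\qquad(I-S)a_n=Da_{n-1}\,,
\]
where both right sides are read as $\one_\emptyset$ when $n=0$. Splittings and mergers do not increase length. So for each $L$, the operators $S$ and $B$ act on the finite-dimensional space of functions of the sequences in $\Lambda$ with $|s|\le L$. On this space $I-S$ is invertible, by Lemma \ref{Almm} with $\beta=0$. Induction on $n$ now shows that $a_{n,N}(s)\to a_n(s)$ as $N\to\infty$, for all $s$.

\medskip
\noindent\emph{Step 2: the tube.} By Step 1 it suffices to prove \eqref{tube} with $\phi_{N,\Lambda,\beta}$ in place of $f_0^\Lambda$, for each $N\ge3$. Let $\kappa$ denote joint cumulants under product Haar measure. Then
\[
a_{n,N}(p)=\frac{N^{n-1}}{n!}\sum_{q_1,\ldots,q_n\in\cp_\Lambda^+}\kappa(W_p,\re W_{q_1},\ldots,\re W_{q_n})\,.
\]
The difference between $\Lambda=\Gamma_m$ and $\Lambda=\Gamma'_m$ is the sum over the tuples in which some $q_i$ meets the hyperplane $\{z_1=m\}$. Fix such a tuple with nonzero cumulant, and let $T$ be the set of squares underlying $p,q_1,\ldots,q_n$.

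A joint cumulant vanishes if its arguments split into two nonempty independent families. Hence $T$ is connected through shared edges. Also, every edge of a square of $T$ lies on a second square of $T$. Otherwise the matrix $Q_q$ of that square would be Haar distributed and independent of those of the other squares.

For $0\le j<m$, consider the squares of $T$ of the form $[j,j+1]\times\epsilon$, where $\epsilon$ is an undirected edge of $\zz^{d-1}$. By the two properties just proved, these edges $\epsilon$ form a nonempty graph with no vertex of degree one. So there are at least four of them, and if there are exactly four they bound a unit square. Moreover, a square with $j=m-1$ has an edge in $\{z_1=m\}$, and the second square on that edge must lie in this hyperplane. Counting $p$ as well, we get $n+1\ge|T|\ge4m+2$.

Suppose that $n=4m+1$. Then $T$ consists of $p$, one square in $\{z_1=m\}$, and $m$ rings of four squares. Since every edge lies on two squares, the rings are stacked directly over $p$, and $T$ is the boundary of the tube $[0,m]\times[0,1]^2\times\{0\}^{d-3}$. The $q_i$ list its squares other than $p$, in one of $n!$ orders.

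Every nonempty proper subset of this $T$ has an edge lying on only one of its squares, so the corresponding product has mean zero. The cumulant is therefore the mean of the full product. Expand $\re W_q=(W_q+W_{q^{-1}})/2$. For a Haar distributed $Q\in SU(N)$ with $N\ge3$,
\[
\ee[Q_{ij}Q_{kl}]=0\,,\qquad\ee[Q_{ij}(Q^{-1})_{kl}]=\delta_{il}\delta_{jk}/N\,.
\]
So only the term in which all squares are oriented coherently with $p$ survives. It has a factor $1/N$ for each edge and a free matrix index for each vertex. By Euler's formula for a sphere with $n+1$ faces, the cumulant is $2^{-n}N^{1-n}$. The coefficient of $\beta^{4m+1}$ in the difference is thus $2^{-4m-1}$, which proves \eqref{tube}.

\medskip
\noindent\emph{Step 3: a slowly growing sequence.} By \eqref{tube} and analyticity, all but countably many $\beta\in(-\beta_*,\beta_*)$ satisfy $f_0^{\Gamma_m}(p)\ne f_0^{\Gamma'_m}(p)$ for every $m\ge2$. Fix such a $\beta$. For each $m$, choose $\Delta_m\in\{\Gamma_m',\Gamma_m\}$ so that
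\[
\eta_m:=|f_0^{\Delta_m}(p)-f_0(p)|>0\,.
\]
The boxes $\Delta_m$ increase to $\zz^d$. Choose integers $0=N_1<N_2<\cdots$ with $N_m\eta_m\ge m$ for $m\ge2$, and set $\Lambda_N=\Delta_m$ for $N_{m-1}<N\le N_m$. By \eqref{remainder} with $k=0$,
\[
N_m\,|\phi_{N_m,\Delta_m,\beta}(p)-f_0(p)|\ge m-C/N_m\longrightarrow\infty\,.
\]
On the other hand, \eqref{maineq} for any $k\ge1$ would imply $\phi_{N,\Lambda_N,\beta}(p)-f_0(p)=O(N^{-2})$. This proves the proposition.\qed

\end{document}
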